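# The spiral transition precedes frequency locking in a system forced at three times its natural frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spirals of the complex Ginzburg-Landau equation with 3:1 resonant forcing in the limit of weak dispersion. Earlier work placed the change from oscillatory to excitable spirals at the forcing $\gamma_c$ where uniform oscillations lock. We prove that in this limit the spirals change at a strictly smaller forcing $\gamma_*$. For weak forcing a spiral has exactly the frequency of the uniform oscillation, and its arms wind at most logarithmically. At $\gamma_*$ they wind as $r^{2/3}$, with an explicit coefficient. Above $\gamma_*$ the spiral is Archimedean, and its frequency and wavenumber are analytic through $\gamma_c$. These results concern the limiting phase equation. We also prove that its rotating waves on any disk are limits of one-vortex solutions of the full equation.

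## I. Introduction

Periodic forcing can lock the phase of an oscillatory medium and reshape its defects, as observed in the illuminated Belousov-Zhabotinsky reaction [1,2]. Near a Hopf bifurcation, forcing at three times the natural frequency is described by [3]

$$\partial_tA=\mu A+(1+i\alpha)\nabla^2A-(1+i\beta)|A|^2A+\gamma\bar A^2 .\tag{1}$$

Gallego, Walgraef, San Miguel and Toral [4] showed that three locked states appear at $\gamma_c^2=2\mu(\sqrt{1+\beta^2}-1)$, with critical slowing down of the uniform oscillation. From this and from simulations they concluded that phase spirals turn into excitable spirals at $\gamma_c$. Their analytical threshold comes from the uniform dynamics, and the spirals themselves were not constructed.

Much more is known without forcing. The selected wavenumber was found by Hagan [5] and derived rigorously in [6], and spirals persist near a Hopf point [7]. Sandstede and Scheel [8] proved that nondegenerate Archimedean spirals are robust, and suggested that they may continue from oscillatory to excitable media.

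The closest result on scalar equations is that of Ogiwara and Nakamura [9], who proved existence, uniqueness and stability of rotating waves on a bounded domain with a hole. For anchored spirals in related models see [10] and the references there. Thresholds of the kind found below are known for viscous Hamilton-Jacobi equations with a superquadratic Hamiltonian and an imposed potential [11]. For waves emitted by imposed inhomogeneities see also [12].

The aim of this paper is to locate the transition of the spirals themselves when $|\beta|,\gamma\ll1$ and $\alpha^2\ll|\beta|$. This regime includes $\alpha=0$ and $\alpha=\beta$. We classify the spirals selected by large disks at every forcing. We then show that their wavelength diverges strictly below $\gamma_c$, and that their frequency has no singularity at $\gamma_c$.

Section II fixes the scaling. Section III introduces the phase equation and states the main result, which is proved in Section IV. Section V returns to Eq. (1), and Section VI gives a summary.

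## II. Uniform solutions

By rescaling and complex conjugation we may take $\mu=1$ and $\beta=-\epsilon^2$. Put $\gamma=g\epsilon^2$. Since $\gamma_c=\epsilon^2(1+O(\epsilon^4))$, the parameter $g$ is $\gamma/\gamma_c$ to leading order. With lengths in units of $1/\epsilon$ and times in units of $1/\epsilon^2$,

$$\partial_tA=(1+i\alpha)\nabla^2A+\epsilon^{-2}(1-|A|^2)A+i|A|^2A+g\bar A^2 .\tag{2}$$

As $\epsilon\to0$, uniform solutions $A\simeq e^{i\Phi}$ obey $\dot\Phi=f(\Phi)$, where $f(\Phi)=1-g\sin3\Phi$ has period $T=2\pi/3$. Their mean frequency is

$$\Omega_0(g)=\sqrt{1-g^2}\quad(g<1),\qquad \Omega_0(g)=0\quad(g\ge1).$$

For $g<1$ we write the oscillation as $P(\Omega_0t)$, so that $\Omega_0P'=f(P)$ and $P(s+T)=P(s)+T$.

## III. Phase approximation

The limiting equation, justified in Section V, is $\partial_t\Phi=\nabla^2\Phi+f(\Phi)$. A wave $\Phi(r,\theta+\Omega t)$ rotating around a vortex satisfies

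$$\Omega\Phi_\theta=\nabla^2\Phi+f(\Phi),\qquad \Phi=\theta+\phi .\tag{3}$$

Here $\phi$ is $T$-periodic in $\theta$ and locally $W^{2,p}$ for all finite $p$, the origin included, and $\nabla^2\Phi$ means $\nabla^2\phi$.

Brackets denote the mean over a period, and $\psi(r)=\langle\phi\rangle$ is the *mean phase*. A rotation $\theta\to\theta+s$ adds $s$ to $\psi$. We call $\Phi$ *monotone* if $\Phi_\theta>0$. In that case $|\phi-\psi|\le T$, and the three arms $\Phi=\text{const}\pmod T$ are curves $\theta=-\psi(r)+O(1)$.

On the disk $r\le L$ with no flux, Eq. (3) has a unique solution $(\Phi_L,\Omega_L)$ with $\phi(0)=0$, by Lemma 2 below. A *spiral at forcing $g$* is any local limit of these solutions with $L_n\to\infty$ and $g_n\to g$.

**Theorem 1.** *Spirals exist for every $g>0$. They are monotone solutions of (3) on the plane, with common frequency $\Omega_*(g)=\lim_{L\to\infty}\Omega_L(g)$. This function is continuous, with $\Omega_*\ge\Omega_0$ and $0<\Omega_*<1$. At a given $g$, all spirals are of the same one of three types:*

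- *Logarithmic: $\Omega_*=\Omega_0$ and $\psi=-a\log r+O(1)$ for some real $a$.*
- *Critical: $\Omega_*=\Omega_0$ and*
$$\psi(r)\sim-\left(\frac{\Omega_0^2}{4(1-\Omega_0)}\right)^{1/3}r^{2/3}.$$
- *Archimedean: $\Omega_*>\Omega_0$, $\psi'\to-k<0$, and $\Phi$ approaches the wave train of wavenumber $k$.*

*There are numbers $0<g_1\le g_*<1$ such that spirals are logarithmic for $g<g_1$, critical at $g_1$ and $g_*$, and Archimedean for all $g>g_*$. On $(g_*,\infty)$, and in particular at $g=1$, both $\Omega_*$ and $k$ are real analytic. Moreover $k\to0$ as $g\downarrow g_*$.*

### A. Finite disks

We call $W$ a supersolution if $\Omega W_\theta\ge\nabla^2W+f(W)$. For monotone $W$ this reads

$$Q[W]:=\frac{\nabla^2W+f(W)}{W_\theta}\le\Omega .$$

Subsolutions satisfy the reverse inequality. Our basic tool is the sliding method [13].

**Lemma 1.** *Let $W_+$ be a supersolution and $W_-$ a subsolution for the same $\Omega$, with mean phases $\zeta_\pm$ and with $W_\pm-\theta-\zeta_\pm$ bounded. Assume either that the domain ends at $r=L$, where $\partial_rW_-\le0\le\partial_rW_+$, or that it is unbounded and $\zeta_+-\zeta_-\to+\infty$.*

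*(i) If the domain is a disk or the plane, a rotation of $W_+$ equals $W_-$.*

*(ii) If the domain begins at $r=r'>0$, then*
$$\zeta_+(r)-\zeta_+(r')\ge\zeta_-(r)-\zeta_-(r')-C .$$
*The constant depends only on the assumed bounds, and $C=2T$ if both functions are monotone.*

*Proof.* Take the least $s$ for which $d=W_+(r,\theta+s)-W_-\ge0$. Then $d$ has a zero, and it is a supersolution of a linear elliptic equation with locally bounded coefficients. By the strong maximum principle and Hopf's lemma, either $d\equiv0$ or the zero lies on the inner circle. This proves (i). In case (ii), the zero gives $\zeta_+(r')+s-\zeta_-(r')\le C$, while $d\ge0$ gives $\zeta_+(r)+s\ge\zeta_-(r)$. ∎

The next lemma is the analogue for a point vortex of the result of [9].

**Lemma 2.** *On a disk with no flux, Eq. (3) has a solution, unique up to rotation. It is monotone, $0<\Omega_L\le1$, and*

$$|\psi'|\le gr,\qquad \big(r\langle\Phi_\theta\Phi_r\rangle\big)'=r\big(\Omega\langle\Phi_\theta^2\rangle-1\big).\tag{4}$$

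*Proof.* Given $\phi\in L^2$, let $\Omega$ be the mean of $f(\theta+\phi)$ over the disk. Solve $\Omega\varphi_\theta-\nabla^2\varphi=f(\theta+\phi)-\Omega$ with no flux and zero mean. Since $\partial_\theta$ is skew, the continuous map $\phi\mapsto\varphi$ has range bounded in $H^1$. Schauder's theorem gives a fixed point.

We have $\Phi(r,\theta+s)>\Phi$ for large $s$. On decreasing $s$, a first contact at $s>0$ would force equality everywhere, which the mean phases forbid. Hence $\Phi_\theta\ge0$, and $\Phi_\theta>0$ because it solves the linearized equation. Given two solutions, the one of lower frequency is a supersolution for the higher frequency, so Lemma 1(i) gives uniqueness.

Averaging (3) gives $|\nabla^2\psi|=|\Omega-\langle f\rangle|\le2g$. Multiplying (3) by $\Phi_\theta$ before averaging gives the identity in (4). Its integral over $(0,L)$ yields $0<\Omega_L\le1$. ∎

The bounds on $\psi'$ and $\phi-\psi$ give local compactness. Spirals therefore exist, are monotone, and satisfy (4).

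### B. Wave trains

Plane waves $U(\Omega t-kx;k)$, which for models of this kind go back to [14], satisfy

$$HU'=k^2U''+f(U),\qquad U(s+T)=U(s)+T,\qquad\langle U-s\rangle=0,\tag{5}$$

with $\Omega=H(k)$. The proof of Lemma 2, carried out on a circle, gives a unique solution for each $k>0$. It has $U'>0$ and $H=1/\langle U'^2\rangle$, so $0<H<1$ when $g>0$.

The linearization has kernel spanned by $U'$, and its adjoint has a positive periodic null function $V$. Hence $U$ and $H$ are analytic in $(k,g)$ by the implicit function theorem.

**Lemma 3.** *Let $g>0$, $\lambda=\sqrt{3g}$ and $z=U''/U'$. Then $|z|\le3\lambda/k$, $H(0+)=\Omega_0$, and $H'(k)>0$.*

*Proof.* Differentiating (5) gives $k^2z'=Hz-k^2z^2-f'(U)$, with $|f'|\le\lambda^2$ and $\langle z\rangle=0$. At a minimum of $z$ this yields $z\ge-\lambda/k$. If $H>2\lambda k$, then $z'>0$ wherever $z=\lambda/k$, so the periodic function $z$ stays below that level. If $H\le2\lambda k$, evaluation at a maximum gives $kz\le(1+\sqrt2)\lambda$.

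It follows that $f(U)/U'=H+O(k)$. For $g\ge1$, evaluate this at a zero of $f$. For $g<1$, insert it in $T=\int_0^TdU/U'$. Either way $H=\Omega_0+O(k)$.

Put $w=VU'$. The Wronskian identity reads $k^2(2wz-w')-Hw=-J$, with $J$ constant. Dividing by $w$ and averaging gives $H=J\langle1/w\rangle$. Averaging directly gives $2k^2\langle wz\rangle=H\langle w\rangle-J$. Differentiating (5) in $k$ gives $H'\langle w\rangle=2k\langle wz\rangle$. Together,

$$kH'=H\left(1-\frac1{\langle w\rangle\langle1/w\rangle}\right)\ge0 .$$

Equality would make $w$ constant, hence $z=0$ and $f$ constant. ∎

We use modulated wave trains as barriers, in the spirit of perturbed test functions [15]. Let $W=U(\theta+\zeta(r);\kappa)$ with $\kappa=(\zeta'^2+\delta^2)^{1/2}$. If $\zeta''$ is bounded and $\kappa$ stays in a compact subset of $(0,\infty)$, then

$$Q[W]=H(\kappa)-\delta^2z+O(r^{-1}+|\zeta''|+|\zeta'''|),\qquad|\delta^2z|\le3\lambda\delta .\tag{6}$$

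Where $\zeta'$ is constant, the last term is exactly $\zeta'/r+z/r^2$.

Fix $K>2g+2T$ with $K^2\ge3\lambda$. For $\zeta'=\pm K$, that term has the sign of $\zeta'$ on all of $r\ge1$.

## IV. Spirals

### A. Far-field slopes

**Lemma 4.** *Let $\Phi$ be a spiral of frequency $\Omega$, and let $p>0$. There is $r_p$ such that for $r\ge r'\ge r_p$,*

$$\psi(r)-\psi(r')\le-p(r-r')+2T\quad\text{if }H(p)<\Omega,$$
$$\psi(r)-\psi(r')\ge-p(r-r')-2T\quad\text{if }H(p)>\Omega .$$

*Moreover $0<\Omega\le H(K)<1$.*

*Proof.* Suppose $H(p)<\Omega$. Take $\zeta'=-p$, except near the rim $r=L_n$, where $\zeta'$ rises slowly to zero over a length $\ell$ and then stays zero. Choose $\delta$ small, then $\ell$ and $r_p$ large. By (6), $Q[W]$ is less than $\Omega$ by a fixed margin. Thus $W$ is a supersolution for $(g_n,\Omega_{L_n})$ when $n$ is large. Apply Lemma 1(ii) and let $n\to\infty$.

If $H(p)>\Omega$, use the subsolution $U(\theta-pr;p)$ in the same way.

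If $\Omega>H(K)$, the first inequality holds with $p=K$ and $r_p=1$. It gives $\psi(2)-\psi(1)\le2T-K$, contradicting (4).

Finally suppose $\Omega=0$. Then (4) gives $\langle\Phi_\theta\Phi_r\rangle=-r/2$. The function $\phi-\psi$ is bounded and has bounded Laplacian, so its gradient is bounded. Since $\Phi_\theta>0$ has mean one, $\psi'=-r/2+O(1)$. This contradicts the second inequality. ∎

### B. The oscillatory regime

For $g<1$ we need barriers with small slopes.

**Lemma 5.** *Fix $g'<1$. There is $\nu_0>0$ with the following property. Let $g\le g'$ and*

$$|\zeta'|+r|\zeta''|+r^2|\zeta'''|+1/r\le\nu(r)\le\nu_0 .$$

*Then there is a monotone $W$ with $|W-\theta-\zeta|\le C$ and $W_r/W_\theta=\zeta'+O(\nu^2/r)$, such that*

$$Q[W]=\Omega_0+\nabla^2\zeta+cN^2+O(\nu^6+\nu^3/r),\tag{7}$$

$$N=\zeta'^2+r^{-2},\qquad c=\frac{9(1-\Omega_0)}{\Omega_0^2}.$$

*All constants depend only on $g'$.*

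*Proof.* Put $W=P(u)$ and $h=P''/P'=f'(P)/\Omega_0$. Then

$$Q[W]=\big(\nabla^2u+h(u)|\nabla u|^2+\Omega_0\big)/u_\theta .$$

Take $u=\xi+NB_1(\xi)+N^2B_2(\xi)$, with $\xi=\theta+\zeta$ and $B_1,B_2$ periodic of zero mean. We have $|\nabla\xi|^2=N\le\nu^2$, $N'=O(\nu^2/r)$ and $N''=O(\nu^2/r^2)$. Expanding,

$$u_\theta\,(Q-\Omega_0-\nabla^2\zeta)=N(h-\Omega_0B_1')+N^2(B_1''+h'B_1+2hB_1'-\Omega_0B_2')+O(\nu^6+\nu^3/r).$$

Since $\langle h\rangle=0$, we can set $\Omega_0B_1'=h$. We then choose $B_2$ so that the second bracket equals its mean $c=\langle h^2\rangle/\Omega_0$. Finally,

$$\langle h^2\rangle=\frac{9g^2}{\Omega_0}\,\frac1{2\pi}\int_0^{2\pi}\frac{\cos^2s\,ds}{1-g\sin s}=\frac{9(1-\Omega_0)}{\Omega_0}.\qquad∎$$

Equation (7) explains the transition. The frequency depends on the slope through its fourth power, so a weak logarithmic twist does not raise the frequency at all. The same mechanism underlies the thresholds of [11].

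Let a spiral at forcing $0<g<1$ arise from $(L_n,g_n)$, and set

$$a_n=\tfrac12L_n^2\,[\Omega_{L_n}(g_n)-\Omega_0(g_n)] .$$

Pass to a subsequence on which $a_n$ has a limit in $[-\infty,\infty]$. Below, $L=L_n$ and the barriers are built at $g_n$.

**Case 1: $a_n\to-\infty$. This is impossible.** For a large constant $q$, take $\zeta'=q/r-2qr/L^2$ and $\nu=Cq/r$. Then (7) gives

$$Q\ge\Omega_0+q^4r^{-4}\big[c-C(q^{-1}+q^2r^{-2})\big]-C_qL^{-2},$$

and $W_r<0$ at the rim. Hence there is $R$, independent of $q$, such that $W$ is a subsolution on $r\ge Rq$ for large $n$. Lemma 1 yields

$$\psi(2Rq)-\psi(Rq)\ge q\log2-C .$$

Since $\Omega\le\Omega_0$, Lemma 4 gives $\psi\ge-o(r)$. It follows that $\liminf\psi/r>p$ for some $p\in(0,K)$.

Now use (6) with $\delta=0$ and a slope equal to $K$ from $r=1$ onwards, which far out decreases slowly to $p$. Because $H>\Omega_0\ge\Omega$, this is a subsolution, and it lies below $\Phi$ at infinity. Lemma 1 gives $\psi(2)-\psi(1)\ge K-2T$, contradicting (4).

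In particular, every spiral has $\Omega\ge\Omega_0$.

**Case 2: $a_n\to a$ finite. The spiral is logarithmic.** Here $\Omega=\Omega_0$. Take

$$\zeta_\pm=-a_n\Big(\log r-\frac{r^2}{2L^2}\Big)\mp\frac M{r^2}.\tag{8}$$

For $r^2\ge M$ we may use $\nu=C(1+|a_n|)/r$. Then

$$Q=\Omega_L\mp4Mr^{-4}+O(r^{-4}),$$

and at the rim $W_r/W_\theta=\pm2ML^{-3}+O(L^{-3})$. The error constants do not depend on $M$. For large $M$ we therefore have a supersolution and a subsolution on some interval $r_0\le r\le L$. Lemma 1 gives $\psi=-a\log r+O(1)$.

**Case 3: $a_n\to+\infty$ and $\Omega=\Omega_0$. The spiral is critical.** Define $m_*$ by $m_*^3=2/(3c)$.

First let $m>m_*$ and $\zeta'=-j$, where $j=mr^{-1/3}+\delta$. With $x=mr^{-1/3}$,

$$-\nabla^2\zeta=m^{-3}\big(\tfrac23x^4+\delta x^3\big)\le\frac{2j^4}{3m^3}.$$

Taking $\nu=Cj$ in (7) gives

$$Q\ge\Omega_0+\Big(c-\frac2{3m^3}\Big)j^4-Cj^6 .$$

For $r\ge r_0$ and small $\delta$, with $r_0$ independent of $\delta$, this exceeds $\Omega_0$ by a fixed multiple of $\delta^4$. Also $W_r<0$ at the rim, so $W$ is a subsolution for large $n$. Apply Lemma 1, let $n\to\infty$, and then let $\delta\to0$. We obtain $\psi\ge-\frac32mr^{2/3}-C$.

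Next let $m<m_*$, and take

$$\zeta'=-\frac qr+\frac{br}{L^2},\qquad q(r)=(m^{-3}r^{-2}+\delta)^{-1/3},\qquad b=2\delta^{-1/3}.$$

Then $q'=\frac23m^{-3}q^4r^{-3}$ and $q\le\min(mr^{2/3},b/2)$. With $\nu=C(q/r+br/L^2)$,

$$Q\le\Omega_0+q^4r^{-4}\Big[c-\frac2{3m^3}+C(q^{-1}+q^2r^{-2})\Big]+C_\delta L^{-2}.$$

The bracket is negative for $r\ge r_0$ and small $\delta$, again with $r_0$ independent of $\delta$. Also $W_r>0$ at the rim. Since $a_n\to\infty$, $W$ is a supersolution for large $n$. The same two limits give $\psi\le-\frac32mr^{2/3}+C$.

Hence $\psi\sim-\frac32m_*r^{2/3}$. The value of $c$ gives $(\frac32m_*)^3=\Omega_0^2/[4(1-\Omega_0)]$, as claimed.

### C. The transition

*The frequency is unique.* A spiral with $\Omega>\Omega_0$ has $\psi/r\to-k$ with $H(k)=\Omega$, by Lemma 4. One with $\Omega=\Omega_0$ has $\psi/r\to0$, by Section IV B.

Suppose two spirals at the same $g$ had $\Omega_1<\Omega_2$. Then $\psi_1-\psi_2\to+\infty$, and $\Phi_1$ is a supersolution for $\Omega_2$. Lemma 1(i) would make them coincide, which is absurd. Thus $\Omega_{L_n}(g_n)\to\Omega_*(g)$ whenever $L_n\to\infty$ and $g_n\to g$. This also proves that $\Omega_*$ is continuous.

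*The type depends only on $g$.* Lemma 1(i) likewise prevents a logarithmic and a critical spiral from coexisting.

*Weak forcing is logarithmic.* For $g\le1/2$, use the supersolution (8) with $a_n$ replaced by $1$. If $\Omega_L\ge\Omega_0+2/L^2$, it gives

$$\psi(r)-\psi(r_0)\le-\log(r/r_0)+C\qquad(r_0\le r\le L),$$

with $r_0$ and $C$ independent of $g$. At $r=r_0e^{C+1}$ this contradicts $|\psi'|\le gr$ once $g$ is small. So for small $g$ we have $\Omega_L<\Omega_0+2/L^2$ for all large $L$, and Case 2 applies.

*The logarithmic set is open.* Suppose $g_n\to g<1$, with no $g_n$ logarithmic. At each $g_n$ we have $L^2(\Omega_L-\Omega_0)\to+\infty$ as $L\to\infty$. We can therefore choose $L_n\to\infty$ with $a_n\to+\infty$. The resulting spiral at $g$ is not logarithmic.

*The thresholds.* The set where $\Omega_*>\Omega_0$ is open by continuity. It contains $[1,\infty)$, because $\Omega_*>0$. Let $g_*$ be the largest forcing outside this set, and let $g_1$ be the smallest forcing that is not logarithmic. Then $0<g_1\le g_*<1$. Both sets being open, $g_1$ and $g_*$ belong to neither, so they are critical.

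Finally, $H(k)=\Omega_*$ and Lemma 3 give $k\to0$ as $g\downarrow g_*$.

### D. Archimedean spirals and the excitable regime

Fix a forcing with $\Omega=\Omega_*>\Omega_0$ and a spiral $\Phi$. It remains to prove convergence to the wave train and analyticity.

**Step 1: the far field.** The function $\Phi(r,\theta+\Omega t)$ solves a semilinear heat equation. By Lemma 4 its oscillation on unit cylinders is bounded. Since $\partial_\theta=\Omega^{-1}\partial_t$, all its derivatives in $(r,\theta)$ are bounded for $r\ge2$.

Any limit $S(x,\theta)$ of $\Phi(r_n+x,\theta-\psi(r_n))$ with $r_n\to\infty$ solves $\Omega S_\theta=S_{xx}+f(S)$ and has $S_\theta\ge0$. Letting $p\to k$ in Lemma 4 shows that $S-\theta+kx$ is bounded.

For real $l$, let $s$ be the least nonnegative number with $S(x+l,\theta+kl+s)\ge S(x,\theta)$ everywhere. If $s>0$, a limit of translates of $S$ has a contact point. The parabolic strong maximum principle and periodicity in $\theta$ then give equality everywhere for that limit. Iterating the shift contradicts the bound on $S-\theta+kx$.

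So $s=0$ for every $l$, and $S=U(\theta-kx;k)$. Hence $\psi'\to-k$, and $\Phi-U(\theta+\psi;k)\to0$ with all derivatives. In particular $\Phi_\theta$ is bounded above and away from zero.

**Step 2: the linear problem.** Put $\mathcal L=\Omega\partial_\theta-\nabla^2-f'(\Phi)$ and

$$\mathcal Gy=\Phi_\theta^{-1}\mathcal L(\Phi_\theta y)=\Omega y_\theta-\nabla^2y-2\nabla\log\Phi_\theta\cdot\nabla y .$$

Let $Y=r-(\partial_kU/U')(\theta+\psi)$. Differentiating (5) in $k$ and using Step 1 gives $\mathcal GY\to H'(k)>0$. So for $r\ge r_1$, with $r_1$ large, $\mathcal GY$ is bounded below by a positive constant and $\mathcal G(Y^2)>0$.

Suppose $\mathcal Gy=F$, with $F$ bounded and $y=O(r)$. Let $\mathcal O(s)$ be the oscillation of $y$ on the circle $r=s$, and let $F_s=\sup_{r\ge s}|F|$. Comparison with $CF_sY+\delta Y^2$, followed by $\delta\to0$, shows that for $r\ge s\ge r_1$

$$\min_{r=s}y-CF_s(1+r-s)\le y\le\max_{r=s}y+CF_s(1+r-s).\tag{9}$$

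Apply the parabolic Harnack inequality to $y(r,\theta+\Omega t)$ in the annulus $s<r<s+2$. Within one time period, a fixed point sees all the values of $y$ on its circle. Therefore

$$\mathcal O(s+1)\le\vartheta\,\mathcal O(s)+CF_s,\tag{10}$$

with $\vartheta<1$ independent of $s$.

The maximum principle bounds the oscillation of $y$ on the disk $r\le r_1+1$ by $\mathcal O(r_1+1)+C\|F\|_\infty$. Together with (10), this bounds $\mathcal O(r_1)$. By (9) and (10), the oscillation of $y$ on every annulus of unit width is then at most $C\|F\|_\infty$.

Apply this estimate to the bounded solution of $\delta y+\mathcal Gy=F$, for which $|\delta y|\le\|F\|_\infty$, and let $\delta\to0$. We obtain a pair $(y,\omega)$ with

$$\mathcal Gy+\omega=F,\qquad y(0)=0,\tag{11}$$

such that $|\omega|$ and all unit-annulus oscillations of $y$ are at most $C\|F\|_\infty$.

This pair is unique, and hence linear in $F$. Indeed, if $F=0$ and, say, $\omega\ge0$, comparison with $\delta Y^2$ shows that $y$ attains its maximum. It is therefore constant, and $\omega=0$.

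Differentiating (3) in $r$ gives $\mathcal L\Phi_r=O(r^{-2})$. By (9) and (10), the function $y_0=\Phi_r/\Phi_\theta$, which tends to $-k$, has unit-annulus oscillations $O(r^{-2})$. Hence $y/y_0$ has bounded unit-annulus oscillations for large $r$.

Let $-\eta(r)$ be a smoothed angular mean of $y/y_0$, cut off to vanish for $r\le r_1$; we enlarge $r_1$ if necessary. Then

$$\Phi_\theta y=v-\eta\Phi_r ,\tag{12}$$

where $v$, $\mathcal Lv$, $\eta'$ and $\eta''$ are bounded by $C\|F\|_\infty$.

**Step 3: continuation.** Identify a function $v$ with $v(r,\theta+\Omega t)$. Let $\mathcal X$ and $\mathcal Y$ be the $T$-periodic functions that are uniformly locally in $W^{2,1}_p$ and $L^p$ respectively, with $p>4$. Then $\mathcal X\subset L^\infty$, and $\Omega\partial_\theta-\nabla^2+1$ is an isomorphism from $\mathcal X$ to $\mathcal Y$.

We absorb the change of wavenumber by stretching the radius. Put $R=r+\eta(r)$, where $\eta=0$ on $[0,r_1]$ and $\eta',\eta''$ are small in the supremum norm. Seek a solution $\tilde\Phi(R(r),\theta)=\Psi(r,\theta)$ with $\Psi=\Phi+v$. Equation (3) becomes

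$$\tilde\Omega\Psi_\theta-\frac{\Psi_{rr}}{R'^2}-\Big(\frac1{RR'}-\frac{R''}{R'^3}\Big)\Psi_r-\frac{\Psi_{\theta\theta}}{R^2}-f(\Psi)=0 .$$

Because $|\eta/r|\le\|\eta'\|_\infty$, the left side is an analytic map of $(v,\eta,\tilde\Omega,g)$ into $\mathcal Y$. Its derivative in the first three variables is $\mathcal L(v-\eta\Phi_r)+\omega\Phi_\theta$.

This derivative has a bounded linear right inverse. Given $F\in\mathcal Y$, take $v_1=(\Omega\partial_\theta-\nabla^2+1)^{-1}F$. The remainder $F-\mathcal Lv_1$ is a bounded function, and it is handled by (11) and (12).

The analytic implicit function theorem now gives solutions $\tilde\Phi$ for nearby $g$, with $\tilde\Omega(g)$ analytic. They have bounded angular oscillation, and $-2k\le\tilde\psi/r\le-k/2$ for large $r$.

**Step 4: identification.** The two inequalities of Lemma 4 hold for $\tilde\Phi$, with another constant. To see this, bend the barriers (6) far out to the slopes $0$ and $-\max(p,3k)$ respectively, and use Lemma 1(ii) on the unbounded domain. Hence $\tilde\psi/r\to-H^{-1}(\tilde\Omega)$.

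If $\tilde\Omega\ne\Omega_*(g)$, a spiral at $g$ is a supersolution or a subsolution for $\tilde\Omega$. It is ordered with $\tilde\Phi$ at infinity as Lemma 1(i) requires, which gives a contradiction.

Therefore $\Omega_*=\tilde\Omega$ is analytic, and so is $k=H^{-1}(\Omega_*)$. This completes the proof of Theorem 1. ∎

## V. Spirals of the amplitude equation

**Theorem 2.** *Fix $L,G>0$, and let $\epsilon$ and $|\alpha|/\epsilon$ be small. For every $g\in[0,G]$, Eq. (2) on the disk $r\le L$ with no flux has a solution $A(r,\theta+\Omega t)$ with $A(r,\theta+T)=e^{iT}A(r,\theta)$. Its only zero is a vortex of degree one at the origin.*

*As $\epsilon\to0$ and $\alpha/\epsilon\to0$, we have $\Omega\to\Omega_L(g)$. After a rotation, $A\to e^{i\Phi_L}$ uniformly away from the origin. Both limits are uniform in $g$.*

We use two published results on solutions of $\nabla^2u+(1-|u|^2)u=0$ in the plane with $\int(1-|u|^2)^2<\infty$.

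- This integral equals $2\pi d^2$, where $d$ is the degree at infinity [16].
- If $d=1$, then $u$ is the radial vortex, up to translation and a constant phase [17].

Let $A_0=\rho_0(r)e^{i\theta}$ be the radial no-flux vortex of $\nabla^2A+\epsilon^{-2}(1-|A|^2)A=0$. Its modulus is increasing, and it lies between $1$ and the subsolution $[1+5\epsilon^2(r^{-2}+r^2L^{-4})]^{-1/2}$. Thus $1-\rho_0^2\le C\epsilon^2/r^2$, and on the scale $\epsilon$ the function $A_0$ converges to the planar vortex.

*Proof.* Multiply $\alpha$ and the last two terms of (2) by $\tau\in[0,1]$. Following the division method of [18], write $A=A_0e^w$, with $w=\sigma+i\phi$ periodic of period $T$. Put $\rho=|A|$ and $\Phi=\theta+\phi$. A rotating wave satisfies

$$\nabla^2A+\epsilon^{-2}(1-|A|^2)A=A\mathcal F,\tag{13}$$

$$(1+i\tau\alpha)\mathcal F=\Omega(i+w_\theta)-\tau(i\rho^2+g\rho e^{-3i\Phi})+i\tau\alpha\epsilon^{-2}(1-\rho^2).$$

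Equivalently,

$$\nabla\cdot(\rho^2\nabla\phi)+r^{-2}\partial_\theta\rho^2=\rho^2\operatorname{Im}\mathcal F,\tag{14}$$

$$\rho_0^{-2}\nabla\cdot(\rho_0^2\nabla\sigma)+|\nabla\sigma|^2-|\nabla\phi|^2-2r^{-2}\phi_\theta-\epsilon^{-2}\rho_0^2(e^{2\sigma}-1)=\operatorname{Re}\mathcal F .\tag{15}$$

We consider solutions with $|\sigma|\le\delta$ and $|\Omega|\le G+2$, where $\delta$ is small and depends only on $L$ and $G$.

**Step 1: an energy bound.** Let $\|\cdot\|$ be the $L^2$ norm with weight $\rho_0^2$, and put

$$\mathcal E=\|\nabla\sigma\|^2+\|\nabla\phi\|^2+\epsilon^{-2}\|\rho_0\sigma\|^2 .$$

Let $\bar\phi$ be the mean of $\phi$ on the rim. Since $\rho_0$ is increasing, $\|\phi-\bar\phi\|\le C\|\nabla\phi\|$ uniformly in $\epsilon$. Also $\|1-\rho^2\|\le C\epsilon(1+\mathcal E^{1/2})$. The terms of $\mathcal F$ that contain $\alpha$ therefore have norm $o(1)(1+\mathcal E^{1/2})$.

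Test (14) with $\phi-\bar\phi$ and (15) with $\rho_0^2\sigma$. For $T$-periodic $v$ of zero mean, $\langle v^2\rangle\le\frac19\langle v_\theta^2\rangle$. Hence each of the two terms containing $r^{-2}$ contributes at most

$$\big(\tfrac23+C\delta\big)\|\nabla\sigma\|\,\|\nabla\phi\| .$$

The rotation term is

$$\Omega\int\rho^2(\phi-\bar\phi)\phi_\theta=\Omega\int(\rho^2-\rho_0^2)(\phi-\bar\phi)\phi_\theta=O(\delta)\,\mathcal E .$$

Adding the two identities gives

$$\big(\tfrac13-C\delta-o(1)\big)\mathcal E\le C(1+\mathcal E^{1/2}).\tag{16}$$

So $\mathcal E\le C$.

**Step 2: strict bounds.** We claim that $\sup|\sigma|\to0$. Rescale by $\epsilon$ around a maximum point $x_\epsilon$ of $|\sigma|$, reflecting across the rim if necessary. The right side of (13) becomes $O(\epsilon^2+|\alpha|+\epsilon|\nabla A|)$. A subsequence converges locally in $C^1$ to an entire Ginzburg-Landau solution $u$. The bound on $\mathcal E$ gives $\int(1-|u|^2)^2<\infty$.

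If $|x_\epsilon|/\epsilon\to\infty$, then $u$ has no zero, so $|u|=1$ by [16]. Otherwise $u$ has degree one and vanishes only at the image of the origin, so it is the radial vortex by [17]. In both cases $\sigma(x_\epsilon)\to0$.

Integrating (14) over the disk now gives $|\Omega|\le G+1+o(1)$.

**Step 3: degree.** Work with the $C^1$ functions satisfying $A(r,\theta+T)=e^{iT}A(r,\theta)$. Their derivative at the origin is complex linear, so $A\mapsto A/A_0$ is continuous into $C^0$. Fix the rotation by $\operatorname{Im}\partial_xA(0)=0$.

After inverting $1-\nabla^2$, Eq. (13) and this condition form a compact perturbation of the identity in $(A,\Omega)$. Consider the open set

$$|\sigma|<\delta,\qquad|\Omega|<G+2,\qquad\operatorname{Re}\partial_xA(0)>0,\qquad\|A\|_{C^1}<M_\epsilon ,$$

with $M_\epsilon$ large. By Step 2 and elliptic estimates, no solution lies on its boundary for any $\tau\in[0,1]$.

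At $\tau=0$, testing (13) with $\bar A_\theta$ gives $\Omega=0$. Then $\mathcal F=0$, the right side of (16) is absent, and $A=A_0$.

This solution is nondegenerate. Testing the linearized equation with $\partial_\theta\bar A_0$ removes the frequency variation. The linearized version of (16) then leaves only $iA_0$, which the normalization excludes.

The Leray-Schauder degree is thus $\pm1$, and a solution exists at $\tau=1$.

**Step 4: the limit.** Rotate so that $\bar\phi=0$, and take any sequence along which $g$ and $\Omega$ converge. Away from the origin, $\rho\to1$ uniformly. There (14) is a uniformly elliptic scalar equation for $\Phi$ with right side bounded in $L^2$, so $\phi$ is bounded in a Hölder norm.

Any limit solves (3) in the punctured disk with no flux, and has $\nabla\phi\in L^2$. The singularity is therefore removable. Lemma 2 identifies the limit as a rotation of $\Phi_L$, with frequency $\Omega_L$. ∎

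## VI. Summary

In the units of Eq. (1) with $\mu=1$, we have constructed three-armed spirals on disks of radius $L/\sqrt{|\beta|}$. Their angular frequency $\omega$ satisfies

$$\lim_{L\to\infty}\ \lim_{\beta\to0}\ \frac{\omega}{|\beta|}=\Omega_*(g),\qquad \gamma=g|\beta|,\quad\alpha^2/|\beta|\to0 .$$

For weak forcing, $\Omega_*$ coincides with the uniform frequency. The two separate for good at $\gamma_*=g_*\gamma_c<\gamma_c$, where the arms wind as $r^{2/3}$ and the wavelength diverges. At $\gamma_c$ the uniform oscillation stops, but the spiral keeps a positive frequency that is analytic in the forcing. In this limit, then, the critical slowing down found in [4] belongs to the uniform state and does not affect the spiral.

Several questions remain open. We have not computed $g_*$ or shown that $g_1=g_*$, so logarithmic and Archimedean intervals could alternate between the two. We have not determined the coefficient $a$, and we do not treat stability. The sharp transition is established in the iterated limit above, and it may be rounded at nonzero dispersion. The parameter values simulated in [4], where $\alpha$ or $\beta$ is of order one, lie outside this limit.
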